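\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\inv}{^{-1}}
\newcommand{\GEN}[1]{\langle #1\rangle}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Fa}{Fa}
\DeclareMathOperator{\id}{id}

\begin{document}

\title{Involutive Yang-Baxter Groups via Commuting Transformations\thanks{2020
{\em Mathematics Subject Classification.} 16T25, 20B35, 20M20.
\newline {\em Keywords:} Yang-Baxter equation, IYB group, group of $I$-type,
bijective 1-cocycle, regular permutation group.}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ced\'o, Jespers and del R\'{\i}o described by eight equivalent conditions the
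groups that occur as permutation groups of finite involutive non-degenerate
solutions of the Yang-Baxter equation. We give a short self-contained proof of
their theorem. The identity defining a solution says that certain maps from its
permutation group to itself commute. These maps leave no proper non-empty subset
invariant, so they generate a regular abelian group. The bijective 1-cocycle is
then the inverse of an orbit map, and the group of $I$-type is a point
stabilizer. There is no recursive construction on words, no passage from a monoid
to a group of fractions and no quotient, and the non-degeneracy theorem is a
consequence of the argument. The same lemma gives short proofs of the three
factorization theorems of these authors.
\end{abstract}

\section{Introduction}

The Yang-Baxter equation has its origin in statistical mechanics \cite{Yang}, and
its study on sets goes back to a question of Drinfeld \cite{Drinfeld}. In that
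setting one looks for bijections $r\colon X^2\to X^2$ with
$r_1r_2r_1=r_2r_1r_2$, where $r_1=r\times\id_X$ and $r_2=\id_X\times r$. Such a
solution, written as $r(x,y)=(\lambda(x)(y),\tau(y)(x))$, is involutive if
$r^2=\id$, and non-degenerate if all $\lambda(x)$ and $\tau(y)$ belong to the
symmetric group $\Sym_X$.

Let $X$ be finite and let $\Fa_X$ be the free abelian group on $X$. By work of
Gateva-Ivanova and Van den Bergh \cite{GIVdB}, Etingof, Schedler and Soloviev
\cite{ESS}, and Jespers and Okni\'nski \cite{JO}, the involutive non-degenerate
solutions on $X$ correspond to the subgroups of $\Fa_X\rtimes\Sym_X$ of the form
$$\{(a,\phi(a))\mid a\in\Fa_X\}.$$
These are the groups of $I$-type. Ced\'o, Jespers and del R\'{\i}o \cite{CJR}
named the finite groups $\phi(\Fa_X)$ {\em involutive Yang-Baxter} (IYB) groups,
and their main theorem \cite[Theorem~2.1]{CJR} gives seven further descriptions of
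them. In particular, a finite group is IYB exactly when it has a bijective
1-cocycle with values in an abelian group, that is, when it is the multiplicative
group of one of Rump's braces \cite{Rump07,CJO}. Later work on the class starts
from this description. IYB groups are solvable \cite{ESS}; the converse is false
\cite{Bac16}, although it has recently been proved for groups whose Sylow
subgroups have class at most two \cite{MBJ}.

The substance of the theorem is the passage from the permutations $\lambda(x)$ to
the map $\phi$ and to a bijective 1-cocycle on $G=\GEN{\lambda(X)}$. In \cite{CJR}
this takes three steps. First $\lambda$ is extended to the free abelian monoid,
with two inductions on the length of words. It is then extended to $\Fa_X$ by
\cite[Lemma~8.2.2]{JObook}. Finally the cocycle is shown to descend to a finite
quotient. The other proofs known to us also build the infinite group first. The
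constructions in \cite{ESS} and \cite{Rump05} (see \cite{BCHW} for an exposition
of the latter) need the maps $\tau(y)$ to be bijective, which for finite $X$ is a
separate theorem \cite{Rump05,JO}. Dehornoy \cite{Deh} streamlined the inductions
by means of his RC-calculus, and shorter proofs of non-degeneracy appear in
\cite{BKSV,Fei}. The treatment by braces in \cite[Theorem~4.4 and
Remark~4.5]{CJO} takes $\phi$ from \cite{ESS} and then forms the quotient.

We replace all three steps by one lemma about the maps
$$t_x\colon G\to G,\qquad t_x(g)=g\,\lambda(g\inv(x))\qquad(x\in X).$$
Its ingredients have the following precedents. Once $G$ is known to be a brace,
$t_x$ is addition of $\lambda(x)$, and the formula is familiar in that role (see
for instance \cite[Section~3.1]{Bac18}). The closest earlier argument is that of
Ced\'o, Jespers and Okni\'nski \cite[Proposition~4.2]{CJO}. They check the brace
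axioms directly when the data are given on every element of the group (condition
{\it 7} below), and their proof of associativity amounts, in that case, to the
commutativity of the $t_x$. That a transitive commutative semigroup of
transformations is a regular group is classical; \cite{EHR} contains a more
general statement. Regular subgroups of $\Sym_G$ normalized by the left
translations come from Hopf-Galois theory \cite{GP}, and Bachiller \cite{Bac16}
related them to braces. What is new here, to our knowledge, is to define the $t_x$
before any addition is available, and to let transitivity prove that the addition
exists and is a group law. The argument uses the finiteness of $G$, which is a
hypothesis of the theorem, whereas \cite{ESS,Rump05} also treat infinite
solutions.

Section~\ref{SecChar} contains the complete proof of the theorem, which relies on
none of the results just mentioned. The remaining two sections are applications.
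In Section~\ref{SecClass} we deduce from the lemma the three theorems of \cite{CJR}
on factorized groups, and in Section~\ref{SecSol} the construction of infinitely
many solutions with a given group. Results of \cite{CJR} and \cite{CJO} are
numbered as in the arXiv versions.

\section{The characterization of IYB groups}\label{SecChar}

All groups are written multiplicatively, and actions on abelian groups are by
automorphisms. The product in $A\rtimes G$ is $(a,g)(b,h)=(a\,(g\cdot b),gh)$, and
$\pi\colon G\to A$ is a 1-cocycle if $\pi(gh)=\pi(g)\,(g\cdot\pi(h))$ for all
$g,h\in G$. As in \cite{CJR}, a map $\lambda\colon X\to\Sym_X$, with $X$ finite, is
called an {\em IYB map} if
\begin{equation}\label{map}
\lambda(x)\,\lambda(\lambda(x)\inv(y))=\lambda(y)\,\lambda(\lambda(y)\inv(x))
\qquad(x,y\in X).
\end{equation}

\begin{theorem}[Ced\'o, Jespers and del R\'{\i}o]\label{main}
For a finite group $G$, each of the following statements implies all the others.
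\begin{enumerate}
\item $G$ is IYB: $G\cong\phi(\Fa_X)$ for a finite set $X$ and a map
$\phi\colon\Fa_X\to\Sym_X$ whose graph is a subgroup of $\Fa_X\rtimes\Sym_X$.
\item For some action of $G$ on an abelian group $A$, there is a homomorphism
$\rho\colon G\to A\rtimes G$ whose first component is bijective and whose second
component is $\id_G$.
\item For some action of $G$ on an abelian group $A$, there is a bijective
1-cocycle $\pi\colon G\to A$.
\item There are disjoint finite sets $A$, $X$ and an IYB map $\lambda$ on $A\cup X$
such that $\lambda$ maps $A$ bijectively onto a subgroup of $\Sym_{A\cup X}$
isomorphic to $G$, this subgroup leaves $A$ invariant, and $\lambda(x)=\id$ for
every $x\in X$.
\item The image of some IYB map is a group isomorphic to $G$.
\item The image of some IYB map generates a group isomorphic to $G$.
\item There is a homomorphism $\mu\colon G\to\Sym_G$ such that, for all
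$x,y\in G$,
\begin{equation}\label{morphism}
x\,\mu(x)\inv(y)=y\,\mu(y)\inv(x).
\end{equation}
\item For some generating subset $Z$ of $G$, there is a homomorphism
$\mu\colon G\to\Sym_Z$ such that \eqref{morphism} holds for all $x,y\in Z$.
\end{enumerate}
\end{theorem}

The next lemma handles \eqref{map} and \eqref{morphism} together. We write
$L_g\in\Sym_G$ for left multiplication by $g$.

\begin{lemma}\label{key}
Let a finite group $G$ act on a set $X$, and let $f\colon X\to G$ be a map such
that $G=\GEN{f(X)}$ and
\begin{equation}\label{common}
f(x)\,f(f(x)\inv\cdot y)=f(y)\,f(f(y)\inv\cdot x)\qquad(x,y\in X).
\end{equation}
Then the maps $t_x\colon g\mapsto g\,f(g\inv\cdot x)$ are permutations of $G$, they
generate an abelian group $A$, and
\begin{equation}\label{conj}
L_g\,t_x\,L_g\inv=t_{g\cdot x}\qquad(g\in G,\ x\in X).
\end{equation}
The map $A\to G$, $\alpha\mapsto\alpha(1)$, is bijective, and its inverse $\pi$ is
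a 1-cocycle for the action $g\cdot\alpha=L_g\alpha L_g\inv$.
\end{lemma}

\begin{proof}
We have $t_{g\cdot x}(gh)=gh\,f(h\inv\cdot x)=g\,t_x(h)$, which is \eqref{conj}.
Since $t_x(1)=f(x)$, hypothesis \eqref{common} says that $t_yt_x(1)=t_xt_y(1)$ for
all $x,y$. Therefore
$$t_xt_y(g)=g\;t_{g\inv\cdot x}\,t_{g\inv\cdot y}(1)$$
is symmetric in $x$ and $y$, and the monoid $A$ generated by the $t_x$ is
commutative.

A non-empty subset of $G$ that is mapped into itself by every $t_x$ is all of $G$.
Indeed, along with $g$ it contains $t_{g\cdot x}(g)=gf(x)$ for each $x$, and the
finite group $G$ is generated by $f(X)$ as a monoid. By commutativity this applies
to the image of any $\alpha\in A$. So $A$ consists of permutations and, being
finite, is a group. It also applies to $\{\alpha(1)\mid\alpha\in A\}$, so $A$ is
transitive. If $\alpha(1)=1$, then $\alpha\beta(1)=\beta\alpha(1)=\beta(1)$ for
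all $\beta\in A$, and so $\alpha=\id$. Thus $\alpha\mapsto\alpha(1)$ is bijective.

By \eqref{conj}, each $L_g$ normalizes $A$. The element
$(L_g\pi(h)L_g\inv)\,\pi(g)$ of $A$ sends $1$ to $gh$, so it equals $\pi(gh)$. As
$A$ is abelian, this is the cocycle identity.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
We show
$$3\Rightarrow7\Rightarrow4\Rightarrow5\Rightarrow6\Rightarrow3,\qquad
7\Rightarrow8\Rightarrow3,\qquad 1\Leftrightarrow6,\qquad 2\Leftrightarrow3.$$

{\it Each of 6 and 8 implies 3.} Apply Lemma~\ref{key}. In the first case identify
$G$ with $\GEN{\lambda(X)}\le\Sym_X$ and take $f=\lambda$. In the second, let $G$
act on $Z$ by $\mu$ and let $f$ be the inclusion of $Z$ in $G$.

\smallskip
{\it 6 implies 1.} Again let $G=\GEN{\lambda(X)}$ and $f=\lambda$. The map
$x\mapsto t_x$ extends to a homomorphism $a\mapsto t_a$ from $\Fa_X$ onto $A$, and
$\phi(a)=t_a(1)$ maps $\Fa_X$ onto $G$. Since $A$ is abelian, \eqref{conj} shows
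that $(a,g)\mapsto t_a\inv L_g$ is an action of $\Fa_X\rtimes G$ on the set $G$.
The pair $(a,g)$ fixes $1$ exactly when $g=\phi(a)$. So the graph of $\phi$ is a
stabilizer, hence a subgroup.

\smallskip
{\it 1 implies 6.} The graph of $\phi$ being a subgroup, $\phi(\Fa_X)$ is a group,
$\phi(1)=\id$ and
\begin{equation}\label{phi}
\phi(ab)=\phi(a)\,\phi(\phi(a)\inv(b))\qquad(a,b\in\Fa_X).
\end{equation}
As $xy=yx$ in $\Fa_X$, the restriction of $\phi$ to $X$ is an IYB map. Put
$H=\GEN{\phi(X)}$. By \eqref{phi}, $\phi(ax)H=\phi(a)H$ for all $a\in\Fa_X$ and
$x\in X$. Hence the coset $\phi(a)H$ does not depend on $a$, and $\phi(\Fa_X)=H$.

\smallskip
The remaining implications are formal, and we argue essentially as in \cite{CJR}
and \cite[Theorem~4.3]{CJO}.

\smallskip
{\it 2 is equivalent to 3.} The map $g\mapsto(\pi(g),g)$ is a homomorphism exactly
when $\pi$ is a 1-cocycle.

\smallskip
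{\it 3 implies 7.} Transport the action to $G$ by setting
$\mu(g)(h)=\pi\inv(g\cdot\pi(h))$. Then $\pi(x\,\mu(x)\inv(y))=\pi(x)\pi(y)$, which
is symmetric in $x$ and $y$.

\smallskip
{\it 7 implies 4.} Let $A$ be the set $G$ with the action $\mu$, and let $X$ be a
disjoint copy of $G$ with the action by left multiplication. The resulting
homomorphism $\theta\colon G\to\Sym_{A\cup X}$ is injective. Put
$\lambda(a)=\theta(a)$ for $a\in A$ and $\lambda(x)=\id$ for $x\in X$. Only
\eqref{map} needs checking. For two points of $A$ it is the image of
\eqref{morphism} under $\theta$. If one of the points, say $x$, lies in $X$, then
so does $\lambda(y)\inv(x)$, and both sides equal $\lambda(y)$.

\smallskip
Finally, {\it 4 implies 5} because $\lambda(A\cup X)=\lambda(A)$, while {\it 5} is
a special case of {\it 6}, and {\it 7} is a special case of {\it 8}.
\end{proof}

The solution attached to an IYB map $\lambda$ has
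$\tau(y)(x)=\lambda(\lambda(x)(y))\inv(x)$. Its non-degeneracy, due to Rump
\cite{Rump05} and to Jespers and Okni\'nski \cite{JO}, was not used above, and it
follows from the surjectivity of the $t_x$.

\begin{corollary}
If $\lambda$ is an IYB map on $X$, then $T\colon y\mapsto\lambda(y)\inv(y)$ and all
the maps $\tau(y)$ are permutations of $X$.
\end{corollary}

\begin{proof}
Given $x$, choose $g\in\GEN{\lambda(X)}$ with $t_x(g)=1$ and put $y=g\inv(x)$. Then
$g=\lambda(y)\inv$, so $x=T(y)$. Thus $T$ is surjective, hence bijective. The rest
is an identity from \cite{ESS}. For arbitrary $x,y$, put $z=\lambda(x)(y)$ and
$w=\tau(y)(x)$. By \eqref{map}, $\lambda(x)\lambda(y)=\lambda(z)\lambda(w)$.
Applying the inverses of both sides to $x$ gives $\lambda(y)\inv(T(x))=T(w)$, so
$\tau(y)=T\inv\lambda(y)\inv T$.
\end{proof}

\section{Some classes of IYB groups}\label{SecClass}

Lemma~\ref{key} asks neither that the action be faithful nor that $f$ be
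injective. We can therefore apply it to a disjoint union of subsets of $G$ without
checking anything on their intersections.

\begin{proposition}\label{glue}
Let a finite group $G$ be generated by subsets $Z_1,\dots,Z_n$, and let
$\mu_i\colon G\to\Sym_{Z_i}$ be homomorphisms such that $\mu_i$ satisfies
\eqref{morphism} on $Z_i$. Suppose that $\mu_j(x)=\id$ and $\mu_i(y)(x)=yxy\inv$
whenever $i<j$, $x\in Z_i$ and $y\in Z_j$. Then $G$ is IYB.
\end{proposition}

\begin{proof}
Let $X$ be the disjoint union of the $G$-sets $Z_i$ and let $f$ be the inclusion on
each of them. Within one $Z_i$, \eqref{common} is \eqref{morphism}. For $x\in Z_i$
and $y\in Z_j$ with $i<j$, it reads $xy=y(y\inv xy)$. So Lemma~\ref{key} provides a
bijective 1-cocycle.
\end{proof}

The three parts of the next result are Theorems~3.3, 3.4 and 3.8 of \cite{CJR}, and
the actions in the proof are adapted from there. In the third part that paper
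assumes more, namely that $G_i\cap H_i$ centralizes all of $G_i$.

\begin{corollary}\label{classes}
A finite group $G$ is IYB in each of the following cases.
\begin{itemize}
\item[(a)] $G=NH$, where $N$ is an abelian normal subgroup and the subgroup $H$ has
a bijective 1-cocycle onto an abelian group on which $H\cap N$ acts trivially.
\item[(b)] $G=N\rtimes H$ for an action $\gamma\colon H\to\Aut(N)$, where $H$ is
IYB, $N$ has a bijective 1-cocycle $\pi$ onto an abelian group $A$, and some action
$\delta\colon H\to\Aut(A)$ satisfies $\delta(h)\pi=\pi\gamma(h)$ for all $h\in H$.
\item[(c)] $G=A_1\cdots A_n$, where the $A_i$ are abelian subgroups, $A_j$
normalizes $A_i$ for $i\le j$, and $G_i\cap H_i$ centralizes $A_i$ for each $i$.
Here $G_i=A_1\cdots A_i$, $H_i=A_{i+1}\cdots A_n$ and $H_n=1$.
\end{itemize}
\end{corollary}

\begin{proof}
In each case we give sets and actions as in Proposition~\ref{glue}. We write
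$\mu_H$ and $\mu_N$ for the homomorphisms obtained from the cocycles of $H$ and $N$
as in the proof that {\it 3} implies {\it 7}.

(a) Let $G$ act on $Z_1=N$ by conjugation, and on $Z_2=H$ by $\mu_H$ through
$G/N\cong H/(H\cap N)$. On $Z_1$, condition \eqref{morphism} says that $N$ is
abelian.

(b) From $\mu_N(u)(v)=\pi\inv(\pi(u)\inv\pi(uv))$ and $\delta(h)\pi=\pi\gamma(h)$
we get $\gamma(h)\mu_N(u)=\mu_N(\gamma(h)(u))\gamma(h)$ for $u\in N$ and $h\in H$.
Hence $\mu_1(uh)=\mu_N(u)\gamma(h)$ is an action of $G$ on $Z_1=N$. On $Z_2=H$ take
$\mu_2(uh)=\mu_H(h)$.

(c) The subgroup $H_i$ normalizes $A_1,\dots,A_i$, so $G_i$ is normal in
$G=G_iH_i$. Let $G$ act on $Z_i=A_i$ through $G/G_i\cong H_i/(G_i\cap H_i)$, with
$H_i$ acting by conjugation. Then $A_j$ acts on $Z_i$ trivially if $j\le i$, and by
conjugation if $j>i$. On $Z_i$, condition \eqref{morphism} says that $A_i$ is
abelian.
\end{proof}

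As observed in \cite{CJR}, part (b) covers wreath products of IYB groups. Part (c)
covers the finite abelian-by-cyclic groups, with $n=2$. It also covers the finite
nilpotent groups of class two, with the $A_i$ the preimages of the factors in a
cyclic decomposition of $G/Z(G)$.

\section{Solutions with a prescribed IYB group}\label{SecSol}

Let $\lambda$ be an IYB map on $X$, let $G=\GEN{\lambda(X)}$, and let
$\phi(a)=t_a(1)$ as in Section~\ref{SecChar}, so that $\phi$ extends $\lambda$. For
$k\ge1$ let $\Delta\colon G\to\Sym_{X^k}$ be the diagonal action.

\begin{proposition}
The formula $\Lambda(x_1,\dots,x_k)=\Delta(\phi(x_1\cdots x_k))$ defines an IYB map
on $X^k$. If $\id\in\lambda(X)$, then $\GEN{\Lambda(X^k)}\cong G$.
\end{proposition}

\begin{proof}
Take two $k$-tuples, with products $a$ and $b$ in $\Fa_X$. By \eqref{phi}, both
sides of \eqref{map} for $\Lambda$ equal $\Delta(\phi(ab))$. If $\lambda(e)=\id$,
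then \eqref{phi} gives $\Lambda(e,\dots,e,x)=\Delta(\lambda(x))$, so the image of
$\Lambda$ generates $\Delta(G)\cong G$.
\end{proof}

For $k=2$ this is the construction of \cite[Lemma~5.2]{CJR}, after the change of
coordinates $(x,y)\mapsto(x,\lambda(x)(y))$. By condition {\it 5} of
Theorem~\ref{main}, every IYB group comes from a map $\lambda$ with
$\id\in\lambda(X)$.

\end{document}
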